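\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bk}{\mathbf k}
\newcommand{\TT}{{\rm TT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Molten World Crystal Model of Gravity\\
Yielding Einstein's Gravitons in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a four-dimensional world crystal with integer Burgers vectors and positive Boltzmann weights, and prove that at high temperature its defects condense into a medium governed by the linearized Einstein action. With ordinary elasticity, this action is the response to an imposed metric. Without elasticity, and with the time slices kept free of scalar curvature, the defects themselves carry two linearly dispersing gravitons, and in the continuum limit matter interacts through exactly Einstein's amplitude. Only cubic symmetry is assumed, and Newton's constant is not renormalized. At low temperature the gravitons disappear.
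\end{abstract}

\maketitle

Since the 1950's it has been known that a crystal with defects is a space with torsion and curvature \cite{Kondo,GFCM}. This invites the question whether spacetime is itself such a material. Kleinert proposed a world crystal with second-gradient elasticity \cite{K87}. Kleinert and Zaanen \cite{KZ} then argued that an ordinary crystal will do, provided that its dislocations condense: the confining elastic forces are screened, and only a rigidity against curvature is left. The idea was developed further in Refs.~\cite{ZB,Beekman}.

The argument of Ref.~\cite{KZ} leaves three gaps. It is made in three dimensions, where there are no gravitons. The condensation is assumed, by replacing a sum over defects with an integral. And the resulting action $G_{ij}(-\partial^2)^{-1}G_{ij}$ is not Einstein's. It is nonnegative, whereas Einstein's action is negative on conformal deformations \cite{GHP}. A parallel search for gravitons in lattice models with discrete variables has met a difficulty of its own. Xu, and Xu and Ho\v rava, found helicity-2 modes with $\omega\propto k^2$ or $k^3$ \cite{Xu}. Gu and Wen obtained $\omega\propto k^3$ under control, but for their model with $\omega\propto k$ they could give only an argument which they describe as not reliable \cite{GW}. We know of no model with discrete variables in which linearly dispersing gravitons have been established.

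In this note we close the three gaps and give such a model. The summation rule of Ref.~\cite{KZ} is replaced by a two-sided bound, uniform in the volume. For an elastic crystal it yields Einstein's action in four dimensions, Eq.~(\ref{thm1}). Our main result, Eqs.~(\ref{thm2}) and (\ref{limit}), is a phase of integer defects whose continuum limit is the quantum theory of linearized gravity. As in Ref.~\cite{KZ}, the geometry is linearized and euclidean throughout.

Our crystal is a hypercubic lattice of unit spacing and period $L$, and the temperature is absorbed in the couplings. Greek indices run from 0 to 3, Latin ones from 1 to 3. A tensor component with indices $\mu,\nu,\dots$ sits on the lattice displaced by $(\hat\mu+\hat\nu+\dots)/2$, and $\partial_\mu f(x)=f(x+\hat\mu/2)-f(x-\hat\mu/2)$. Under the unitary Fourier transformation, $\partial_\mu$ becomes $iK_\mu$, with $K_\mu=2\sin(k_\mu/2)$ and $|k_\mu|\le\pi$. Boldface denotes spatial parts, and $(f,g)$ is the sum of $fg$ over positions and indices. We write $\theta=1-K\otimes K/K^2$ and $h^\perp=\theta h\theta$, with $\theta=1$ at $k=0$.

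The defects are described by an integer plastic distortion $\beta_{\mu\nu}$. The dislocation density, or torsion, and the metric perturbation are
\begin{equation}
\alpha_{\mu\nu\lambda}=\partial_\mu\beta_{\nu\lambda}-\partial_\nu\beta_{\mu\lambda},
\qquad h_{\mu\nu}=\beta_{\mu\nu}+\beta_{\nu\mu}.
\end{equation}
We call $h$ \emph{integer} if it has this form, that is, if its entries are integers and its diagonal entries are even. The dislocations carry a core energy $\kappa\E$ with $\kappa>0$. The simplest choice is the teleparallel form \cite{HS,K10}
\begin{equation}
\E_0=\sum_x\Big(\tfrac12\alpha_{\mu\nu\lambda}^2+\alpha_{\mu\nu\lambda}\alpha_{\mu\lambda\nu}-2\alpha_{\mu\nu\nu}\alpha_{\mu\lambda\lambda}\Big)
=\frac12\sum_kK^2\Big(|h^\perp|^2-|\tr h^\perp|^2\Big).
\label{E0}
\end{equation}
Then $\kappa\E_0$ is the linearized Einstein action with $\kappa=1/32\pi G$. Its trace term is the one missing in Ref.~\cite{KZ}.

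The choice (\ref{E0}) is less special than it looks. We admit any real quadratic form $\E[h]=\frac12(h,\G h)$ of finite range which is invariant under lattice translations, reflections of the four axes, permutations of the spatial axes, and the gauge transformations
\begin{equation}
h_{\mu\nu}\to h_{\mu\nu}+\partial_\mu\xi_\nu+\partial_\nu\xi_\mu .
\label{gauge}
\end{equation}
Physically, neither a plastic rotation nor a displacement of the Volterra cuts may cost energy. The matrix $\G(k)$ is even in $k$ and annihilates $K\otimes\xi+\xi\otimes K$. To lowest order this gives $\G(0)=0$. Hence $\G=\G_2+O(k^4)$ with $\G_2$ quadratic in $k$, and $\|\G(k)\|\le C_0K^2$ for some $C_0$.

The leading term is fixed by an argument of Lovelock's type \cite{Lovelock}. The polynomial $\Pi=(x\otimes x)\cdot\G_2(k)(y\otimes y)$ determines $\G_2$ and has degree two in each of $x,y,k$. By gauge invariance it is annihilated by $k\cdot\partial_x$ and $k\cdot\partial_y$. A highest-weight vector of weight zero is invariant, so $\Pi$ is invariant under $SL(2)$ acting on $(x,k)$ and on $(y,k)$, and thus under $SL(3)$ acting on $(x,y,k)$. By the first fundamental theorem of invariant theory \cite{Weyl}, it is a quadratic form in the minors $w_\mu=\epsilon_{\mu\nu\lambda\sigma}x_\nu y_\lambda k_\sigma$. The lattice symmetries leave
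\begin{equation}
\Pi=-A_0w_0^2-A_1\mathbf w^2 .
\end{equation}
For $\E_0$ both coefficients are 1. We take both positive, absorb $A_1$ in $\kappa$, and write $A_0=c^2$. Changing the time coordinate to $x^0=ct$ turns $\Pi$ into $-c^2w_\mu w_\mu$. Thus \emph{at long wavelengths $\kappa\E$ is Einstein's action, with speed of light $c$ and $G=1/32\pi\kappa c$}. Below, $C$ and $c_0$ denote positive constants which depend only on $\E$, and $L$ exceeds twice the range of $\E$.

The real question is whether this action survives the restriction to integers. Let $E$ be a positive definite quadratic form and $\Lambda$ a lattice of full rank in the same space. Poisson's formula gives
\begin{equation}
\chi(g)\equiv\frac{\sum_{h\in\Lambda}e^{-E[h-g]}}{\sum_{h\in\Lambda}e^{-E[h]}}=\big\langle\cos2\pi m(g)\big\rangle_Q ,
\qquad Q(m)=\pi^2\max_{f\ne0}\frac{m(f)^2}{E[f]}.
\label{poisson}
\end{equation}
The average runs, with weight $e^{-Q(m)}$, over the linear functions $m$ that are integer on $\Lambda$. Replacing the sum by an integral amounts to setting $\chi=1$, and the dual defects $m$ measure the error. They play the role of the monopoles in the proofs of a Coulomb phase in lattice electrodynamics \cite{FS}.

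We control them with two inequalities of Regev and Stephens-Davidowitz \cite{RS}, whose proof by Ginibre's duplication trick \cite{Ginibre} is short enough to include. Let $X$ have weight $e^{-Q(X)}$ on any lattice $\Gamma$, with $Q$ positive definite, and let $f,f'$ be real linear functions. Then
\begin{equation}
\langle\cos f\rangle\ge e^{-\langle f^2\rangle/2},\qquad
\langle f^2\cos f'\rangle\le\langle f^2\rangle\langle\cos f'\rangle .
\label{ineq}
\end{equation}
Take an independent copy $Y$ and set $X_\pm=X\pm Y$. These lie in a common class $\sigma\in\Gamma/2\Gamma$, which has some probability $p_\sigma$. Given $\sigma$, they are independent, identically distributed and symmetric. Since $2X=X_++X_-$,
\[
\langle\cos2f\rangle=\sum_\sigma p_\sigma\langle\cos f(X_+)\rangle_\sigma^2\ge\langle\cos f(X_+)\rangle^2=\langle\cos f\rangle^4 .
\]
Iteration gives $\langle\cos f\rangle\ge\langle\cos(f/2^n)\rangle^{4^n}$, and $n\to\infty$ proves the first inequality. The second follows because the covariance of $f^2$ and $\cos f'$ equals
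\[
\tfrac12\big\langle[f(X)^2-f(Y)^2][\cos f'(X)-\cos f'(Y)]\big\rangle
=-\sum_\sigma p_\sigma\big\langle f(X_+)\sin\tfrac12f'(X_+)\big\rangle_\sigma^2 .
\]

These inequalities let us discard all long-range forces. Let $\J$ be the group of all integer-valued fields $J$ which solve a given finite set of local, translation-invariant, homogeneous linear equations. Write $\langle\cdot\rangle_b$ for the average over $\J$ with weight $e^{-b\|J\|^2}$. Suppose that $X\mapsto J(X)\in\J$ is additive and that $Q(X)\ge2b\|J(X)\|^2$. Then for every real field $\varphi$,
\begin{equation}
\big\langle(J(X),\varphi)^2\big\rangle_Q\le\big\langle(J,\varphi)^2\big\rangle_b .
\label{compare}
\end{equation}
Indeed, $J(X)$ has weight $\Psi(J)e^{-b\|J\|^2}$, where $\Psi(J)$ is the sum of $e^{-Q_1(X)}$ over all $X$ with $J(X)=J$, and $Q_1=Q-b\|J\|^2$ is positive definite. The Fourier series of $\Psi$ is $\sum_Xe^{-Q_1(X)}\cos(\vartheta,J(X))$, which is positive by the first inequality (\ref{ineq}). So $\Psi$ is a positive superposition of cosines, and the second inequality, applied on $\J$, gives (\ref{compare}). In particular, if $2m(g)=(J(m),\varphi)$ for all $m$ and $Q(m)\ge2b\|J(m)\|^2$, we obtain the summation rule
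\begin{equation}
0\le-\ln\chi(g)\le\frac{\pi^2}{2}\big\langle(J,\varphi)^2\big\rangle_b .
\label{rule}
\end{equation}

For large $b$ the right-hand side describes a dilute gas. Call two variables neighbors if they occur in a common equation, and call a nonzero element $\gamma\in\J$ with connected support a \emph{cluster}, of size $N=\|\gamma\|^2$. Every $J$ is the sum of its connected components, which are clusters. Reversing the sign of one component preserves the equations and the weight, so different components do not interfere in $\langle(J,\varphi)^2\rangle_b$. Deleting a component $\gamma$ is injective and multiplies the weight by $e^{bN}$, so $\gamma$ occurs with probability at most $e^{-bN}$. Summing over translations with Parseval's formula gives
\begin{equation}
\big\langle(J,\varphi)^2\big\rangle_b\le{\sum_\gamma}'e^{-bN}\sum_k|\tilde\gamma(k)^*\cdot\varphi(k)|^2,
\qquad\tilde\gamma(k)=\sum_x\gamma(x)e^{-ikx},
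\label{gas}
\end{equation}
where the prime restricts the sum to clusters meeting the unit cell at the origin. Such a cluster has at most $N$ nonzero variables, diameter at most $CN$, and $\sum|\gamma|\le N$. There are at most $C^N$ of them of size $N$. Hence $\sum'_\gamma N^8e^{-bN}\le Ce^{-b}$ for large $b$. We call a cluster \emph{small} if $N<c_0L$, with $c_0$ chosen so that it lifts to a finitely supported solution on the infinite lattice. Then $\tilde\gamma$ solves the equations for all real $k$, and its derivatives of order $r\le3$ are bounded by $CN^{r+1}$.

Let us now apply this to the situation of Ref.~\cite{KZ}, a crystal with ordinary elasticity. Its energy is
\begin{equation}
\sum_x\Big(\mu\,\varepsilon_{\rho\sigma}^2+\frac\lambda2\varepsilon_{\rho\rho}^2\Big)+\kappa\E[h],
\qquad 2\varepsilon_{\rho\sigma}=\partial_\rho u_\sigma+\partial_\sigma u_\rho-h_{\rho\sigma}-e_{\rho\sigma},
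\label{elastic}
\end{equation}
with $\mu>0$ and $\lambda\ge0$. Here $e$ is a prescribed real metric perturbation without a $k=0$ mode. Integrating over the displacement $u$ replaces the first term by its minimum, $\frac12(h+e,M(h+e))$. The operator $M$ vanishes on the gauge modes (\ref{gauge}). On transverse tensors $\mu/2\le M\le\bar\mu/2$, where $\bar\mu=\mu+2\lambda$. We sum over the lattice $\Lambda$ of integer $h$ modulo gauge modes, and define $F[e]=-\ln(Z[e]/Z[0])$. If $64C_0\kappa\le\mu$, then $\|\kappa\G\|\le\mu/4$, and $H=M+\kappa\G$ satisfies $\mu/4\le H\le\bar\mu$ on transverse tensors. The crystal is then stable although its core energy is indefinite. Completing the square gives
\begin{equation}
F[e]=\kappa\E[e]-\frac{\kappa^2}{2}(\G e,H^{-1}\G e)-\ln\chi(g),
\qquad g=-e^\perp+\kappa H^{-1}\G e ,
\label{square}
\end{equation}
where $\chi$ is formed with $E=\frac12(h,Hh)$, and $|g(k)|\le2|e^\perp(k)|$.

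A dual defect can be written as $2m(h)=(J,h)$, with $J_{\mu\nu}$ symmetric and integer-valued. It vanishes on gauge modes, so $\partial_\mu J_{\mu\nu}=0$. Choosing $f=J$ in (\ref{poisson}) shows that $Q\ge2b\|J\|^2$ with $b=\pi^2/4\bar\mu$. For a small cluster, expand $K_\mu\tilde\gamma_{\mu\nu}=0$ around $k=0$. The constant term of $\tilde\gamma$ vanishes. The linear term $t_{\mu\nu\lambda}k_\lambda$ is symmetric in $\mu\nu$ and antisymmetric in $\mu\lambda$, so it vanishes too. Taylor's theorem gives $|\tilde\gamma|\le CN^3K^2$. For the other clusters the same bound holds at every nonzero lattice momentum, because $|\tilde\gamma|\le N$ and $|K|\ge4/L\ge4c_0/N$. We insert this in (\ref{gas}), (\ref{rule}) and (\ref{square}), and note that $\sum_kK^4|e^\perp|^2=\|{\rm Riem}\,e\|^2$ is the square of the linearized Riemann tensor. \emph{If $\bar\mu$ is small enough and $64C_0\kappa\le\mu$, then for all $L$ and $e$}
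\begin{equation}
-\frac{2C_0^2\kappa^2}{\mu}\|{\rm Riem}\,e\|^2\le F[e]-\kappa\E[e]\le Ce^{-c_0/\bar\mu}\|{\rm Riem}\,e\|^2 .
\label{thm1}
\end{equation}
The shear rigidity is screened completely. What remains is Einstein's action, up to terms with four derivatives. The indefinite core energy is indispensable here. With a nonnegative one, the minimum of the energy over real $h$ and the term $-\ln\chi$ are both nonnegative. Then $F\ge0$, which excludes (\ref{E0}).

Equation (\ref{thm1}) describes the response to an external metric. For the defects to carry gravitational waves of their own, the elastic term must be dropped, since it gives them a mass, as we check below. The sum must then be stabilized in another way. In the continuum this is achieved by the Hamiltonian constraint \cite{Hartle}, which is also used in the lattice models of Ref.~\cite{GW}. Let
\begin{equation}
R[h]=\partial_i\partial_jh_{ij}-\partial_i\partial_ih_{jj}
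\end{equation}
be the scalar curvature of a time slice. Let $V$ be the space of real fields $(h_{ij},h_{0i})$ with $R[h]=0$ and $\sum_{\mathbf x}h_{ij}=0$ at every time. The last condition fixes the size and shape of the box. For $\bk\ne0$, the parameters $\xi_i$ remove the longitudinal parts of $h_{ij}$, the constraint removes the remaining trace, and $\xi_0$ removes the longitudinal part of $h_{0i}$. This leaves a spatially transverse traceless tensor $h^\TT$ and a transverse vector $v$. The form $\E_0$ contains $h_{00}$ only through the term $-(h_{00},R[h])$, and on $V$ it equals
\begin{equation}
\E_0[h]=\frac12\sum_{\bk\ne0,\,k_0}\Big(K^2|h^\TT|^2+2\bK^2|v|^2\Big)\ge0 .
\label{positive}
\end{equation}
From now on we require that \emph{$\E$ contain $h_{00}$ only through the same term, and that $\E\ge c_1\E_0$ on $V$ for some $c_1>0$ independent of $L$}. Examples are $\E_0$ itself, and $\E_0$ plus small finite-range quadratic forms in the curvatures $R_{ijlr}$ and $R_{0ijl}$ which respect the lattice symmetries. The null space $V_0$ of $\E$ in $V$ consists of the gauge modes and the constant $h_{0i}$. Both $V$ and $V_0$ are defined by equations with integer coefficients. The integer fields in $V$ therefore project to a lattice $\Lambda$ of full rank in $V/V_0$.

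Matter is described by a real, symmetric, conserved tensor $T_{\mu\nu}$. Its energy density must enter through the constraint. We let it impose a real strain $e$ with $2\kappa R[e]=-T_{00}$, and assume that $T$ and $e$ have no $\bk=0$ modes. Otherwise $e$ is arbitrary. The partition function is
\begin{equation}
Z[T,e]=\sum_{h\in\Lambda}\exp\Big\{-\kappa\E[h+e]+\tfrac12(T,h+e)\Big\}.
\label{Z}
\end{equation}
The $00$ component of $h+e$ cancels from the exponent, which is thus well defined on $\Lambda$. Every term of the sum is positive.

The classical equation $\kappa\G\bar h=T/2$ has a solution without $\bk=0$ modes, unique up to gauge. To see this, suppose that $\G(k)h=0$ with $\bk\ne0$. The $00$ component gives $R[h]=0$. By (\ref{positive}), $h$ is then gauge equivalent to a field with only $h_{00}$, and the $ij$ components force $h_{00}=0$. So $\G(k)$ is invertible on transverse tensors. The $00$ component of the classical equation reads $R[\bar h]=R[e]$, so that $g=\bar h-e$, with its $00$ component omitted, lies in $V$. Completing the square gives
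\begin{equation}
\frac{Z[T,e]}{Z[0,0]}=e^{W[T]}\chi(g),\qquad W[T]=\frac1{8\kappa}(T,\G^{-1}T),
\label{W}
\end{equation}
where $\chi$ is now formed with $E=\kappa\E$.

To bound $\chi$ we need local coordinates for the dual defects. Write $(\curl\Phi)_{ij}=\epsilon_{irs}\partial_r\Phi_{sj}$. For a symmetric tensor $\Phi$, placed on the lattice displaced further by $(\hat1+\hat2+\hat3)/2$, and any vector $v$, define a field $h(\Phi,v)$ by
\begin{equation}
h_{ij}=(\curl\Phi)_{ij}+(\curl\Phi)_{ji},\qquad h_{0i}=v_i .
\end{equation}
Thus $\Phi$ is the prepotential of Henneaux and Teitelboim \cite{HT}. Since $h_{ii}=0$ and $\partial_i\partial_jh_{ij}=0$, this field lies in $V$. It is integer when $\Phi$ and $v$ are integer-valued. Hence
\begin{equation}
2m\big(h(\Phi,v)\big)=(B,\Phi)+(P,v)
\end{equation}
defines an integer-valued field $J=(B,P)$, with $B$ symmetric. Choosing $f=h(B,P)$ in (\ref{poisson}) gives $2m(f)=\|J\|^2$ and $\E[f]\le C\|J\|^2$. Therefore $Q\ge2b\|J\|^2$ with $b=c_0/\kappa$. The three families
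\[
(\Phi_{ij},v_i)=(\phi\,\delta_{ij},\,0),\qquad(0,\,\partial_i\phi),\qquad\big(\partial_i\zeta_j+\partial_j\zeta_i,\ \partial_0(\curl\zeta)_i\big)
\]
give elements of $V_0$, the last being the gauge mode with $\xi=\curl\zeta$. Since $m$ vanishes on them,
\begin{equation}
B_{ii}=0,\qquad\partial_iP_i=0,\qquad2\partial_jB_{ij}+\partial_0(\curl P)_i=0 .
\label{laws}
\end{equation}
We take these equations to define $\J$.

The decisive fact is that the laws (\ref{laws}) forbid all low multipole moments. For $\bk\ne0$, every cluster of size $N$ satisfies
\begin{equation}
|\tilde P|\le CN^4\bK^2,\qquad|\tilde B|\le CN^4\bK^2|K| .
\label{moments}
\end{equation}
For clusters which are not small this follows as before from $|\bK|\ge4c_0/N$. For small ones we need two algebraic observations.

First, a symmetric traceless matrix $S(\bk)$ of homogeneous polynomials of degree $d\le2$ with $k_jS_{ij}=0$ vanishes. For $S_{ij}(\partial)$, acting on homogeneous polynomial tensors of degree $d$ in $\mathbf x$, annihilates all tensors $\partial_i\xi_j+\partial_j\xi_i+\phi\,\delta_{ij}$. The pairs $(\xi,\phi)$ of degrees $(d+1,d)$ form spaces of dimensions $10,21,36$ for $d=0,1,2$. Those giving zero correspond to the conformal Killing fields of $\mathbb R^3$ of degree $d+1$, of dimensions $4,3,0$. The images have dimensions $6,18,36$, so they exhaust all symmetric tensors of degree $d$. Hence $S=0$.

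Second, if $S_{ij}=s_{ijl}k_l$ is symmetric and traceless and $k_jS_{ij}=\bk^2a_i-k_i\,\bk\cdot\mathbf a$, then $\mathbf a=0$. For with $U_i=k_jS_{ij}$, and derivatives taken with respect to $\bk$, both $\Delta U_i$ and $2\partial_i\partial_jU_j$ equal $2s_{ijj}$. The given expression yields $4a_i$ for the first and $-4a_i$ for the second.

Now expand $\tilde P$ and $\tilde B$ in powers of $\bk$ at fixed $k_0$, and denote the terms of degree $d$ by $P^{(d)}$ and $B^{(d)}$. The equation $K_i\tilde P_i=0$ gives $P^{(0)}=0$ and $P^{(1)}=\bk\times\mathbf a(k_0)$. The last equation (\ref{laws}) reads
\[
2K_j\tilde B_{ij}=-iK_0(\bK\times\tilde P)_i .
\]
At first order it gives $B^{(0)}=0$. At second order, the second observation gives $K_0\mathbf a=0$. By continuity $\mathbf a=0$ for all $k_0$, and the first observation then gives $B^{(1)}=0$. At third order and $k_0=0$ we have $k_jB^{(2)}_{ij}=0$, so $B^{(2)}$ vanishes at $k_0=0$. Taylor's theorem now yields $|\tilde P|\le CN^3\bk^2$ and $|\tilde B|\le CN^4(|k_0|\bk^2+|\bk|^3)$, which proves (\ref{moments}).

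Inserting (\ref{moments}) in (\ref{gas}), we find for large $b$, and for $\Phi,v$ without $\bk=0$ modes,
\begin{equation}
\big\langle[(B,\Phi)+(P,v)]^2\big\rangle_b\le Ce^{-b}\sum_k\bK^4\big(K^2|\Phi|^2+|v|^2\big).
\label{variance}
\end{equation}
On transverse traceless tensors the curl is again transverse and traceless, and its square is $\bK^2$. Hence $g=h(\Phi,v)$ modulo $V_0$, where $\Phi=\curl g^\TT/2\bK^2$ and $v$ is the transverse part of $g_{0i}$. Since $|\Phi|=|g^\TT|/2|\bK|$, the sum in (\ref{variance}) is at most $\sum_i\E_0[\partial_ig]$, by (\ref{positive}). With (\ref{rule}) and (\ref{W}) we arrive at our main result. \emph{There is a $\kappa_0>0$ such that for all $\kappa\le\kappa_0$, all $L$, and all sources $T,e$ as above,}
\begin{equation}
W[T]-\delta\sum_{i=1}^3\E_0[\partial_i(\bar h-e)]\ \le\ \ln\frac{Z[T,e]}{Z[0,0]}\ \le\ W[T],
\qquad\delta=Ce^{-c_0/\kappa}.
\label{thm2}
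\end{equation}

The error has two more derivatives than the action, so the continuum limit exists at \emph{fixed} $\kappa$. Let $T$ and $e$ be supported on the momenta $k=p/L$, where $p$ ranges over a fixed finite subset of $2\pi\mathbb Z^4$ with $\mathbf p\ne0$. Suppose that $L\,T(p/L)\to\tau(p)$ and $e(p/L)=O(L)$ as $L\to\infty$. In position space this is the canonical scaling $T\sim L^{-3}$, $e\sim L^{-1}$. Now $L^2\G(p/L)\to\G_2(p)$, which is invertible on transverse tensors. Hence $\bar h(p/L)=O(L)$, the error in (\ref{thm2}) is $O(L^{-2})$, and $W\to(8\kappa)^{-1}\sum_p\tau^*\cdot\G_2^{-1}\tau$. For $c=1$ we have $\G_2^{-1}\tau=(\tau-\frac12\theta\tr\tau)/p^2$, so that
\begin{equation}
\lim_{L\to\infty}\ln\frac{Z[T,e]}{Z[0,0]}=4\pi G\sum_p\frac{\tau_{\mu\nu}^*\tau_{\mu\nu}-\frac12|\tau_{\mu\mu}|^2}{p^2}.
\label{limit}
\end{equation}
For other $c$ the same holds in the coordinate $x^0=ct$. This is Einstein's exchange amplitude. A static density $\rho$ gives Newton's attraction $2\pi G\sum_p|\rho|^2/\mathbf p^2$, and the coefficient $\frac12$ fixes the full deflection of light. All dependence on the arbitrary strain $e$ has been screened, apart from the mass density that it carries.

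For $T_{00}=0$ and $e=0$, the ratio in (\ref{limit}) is a moment generating function. The gauge-invariant observables $(T,h)$ of the integer field therefore converge in law to those of the Gaussian graviton field. By (\ref{positive}), the only pole in the frequency belongs to the two components of $h^\TT$, which have helicity $\pm2$ and $\omega=c|\bk|$. The propagator can also be bounded before the limit is taken. For $\E=\E_0$ and a real transverse traceless field $f$, the second order of (\ref{thm2}) in $T=f$ reads
\begin{equation}
\sum_k\frac{|f|^2}{\kappa K^2}\Big(1-\frac\delta\kappa\bK^2\Big)\le\big\langle(f,h)^2\big\rangle\le\sum_k\frac{|f|^2}{\kappa K^2}.
\label{prop}
\end{equation}

These gravitons owe their existence to the condensation. To see this, apply (\ref{compare}) to the defects themselves, with $Q=\kappa\E$. The spatial incompatibility $\eta_{ij}=\epsilon_{irs}\epsilon_{jlq}\partial_r\partial_lh_{sq}$ is integer-valued and conserved, and its trace is $-R[h]=0$. After a shift of the lattice, $J=(\eta,0)$ thus solves (\ref{laws}). Moreover $\eta=\bK^2h^\TT$, and $\bK^2\le12$ gives $\|\eta\|^2\le24\,\E_0$. We may therefore take $b=c_1\kappa/48$. With $\Phi=f/\bK^2$ in (\ref{variance}), we find that \emph{for large $\kappa$}
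\begin{equation}
\big\langle(f,h)^2\big\rangle\le Ce^{-c_0\kappa}\sum_kK^2|f|^2 .
\end{equation}
The graviton pole is absent. A phase transition thus separates the cold crystal from the molten one.

The pole is also destroyed by the elastic term of (\ref{elastic}), which is at least $\frac\mu4\|h^\TT\|^2$ for any $u$ and $h_{00}$. Since $\chi\le1$ for every positive form, the variance of $(f,h)$ is then at most $\sum_k|f|^2/(c_1\kappa K^2+\mu/2)$. This is a lattice counterpart of the graviton mass induced by a solid \cite{ZBB}.

Two features of the molten phase deserve comment. The first is that Newton's constant keeps its bare value $1/32\pi\kappa c$. In lattice electrodynamics a small monopole loop has a dipole moment, which couples to the field strength and renormalizes the charge. Here the dual defects have only the higher moments allowed by (\ref{moments}), and they contribute only at the order of the squared curvature. Einstein's Lagrangian is gauge invariant only up to a total derivative, a property which has been an obstacle to lattice constructions \cite{Xu,GW}. The same property puts it out of reach of the dual defects. The second feature is the absence of torsion. Plastic rotations cost no energy, so the dislocations act only through the Riemann geometry of $h$, as in Kleinert's gauge symmetry between torsion and curvature \cite{K10}. There are consequently no nematic Goldstone modes, and no second transition is needed to remove them.

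In conclusion, we have proved that a four-dimensional crystal of quantized defects has a molten phase whose long-distance limit is linearized Einstein gravity. The model has definite limits. The vanishing shear modulus and the constraint $R=0$ are part of its definition, much as Gauss's law is part of lattice electrodynamics. Matter is an external source. And it is a euclidean ensemble of unbounded integers, so it does not supply the local Hamiltonian with finitely many states per site sought by Gu and Wen \cite{GW}. Whether a discrete world crystal can also produce the nonlinear couplings of general relativity remains open.

\end{document}
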